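\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{quest*}{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cu}{\subseteq}
\newcommand{\x}{\times}
\newcommand{\s}{\sigma}
\newcommand{\mf}{\mathfrak}
\newcommand{\Sd}{\mathscr{S}}
\newcommand{\Fc}{\mathscr{F}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Graph braid groups determine their graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a finite connected graph with at least two essential vertices, and let $n\geq 6$. We show that the braid group $B_n(\G)$ determines both $n$ and the homeomorphism type of $\G$. All other connected graphs have free braid groups, so this solves the isomorphism problem for graph braid groups on at least six strands.

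Together with Sabalka's theorem for four and five strands, it follows that a tree is determined by its $n$--strand braid group for every $n\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

The braid group $B_n(\G)$ of a graph $\G$ is the fundamental group of the space of $n$--element subsets of $\G$. These groups arose in the work of Abrams and Ghrist on motion planning \cite{Abr,Ghr}. They are fundamental groups of compact non-positively curved cube complexes \cite{Abr,Swi}, and they embed in right-angled Artin groups \cite{CW}.

A right-angled Artin group determines its defining graph \cite{Dro}. The \emph{isomorphism problem} for graph braid groups asks to what extent $B_n(\G)$ likewise determines $\G$, up to homeomorphism. There are two evident obstructions. If $\G$ has at most one \emph{essential} vertex (a vertex of degree at least $3$), then $B_n(\G)$ is free. The same is true if $\G$ is a tree and $n\leq 3$. In both cases, different data can give the same rank (see Remark~\ref{examples}).

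In the positive direction, Sabalka proved that, for $n=4$ and $n=5$, two trees with isomorphic $n$--strand braid groups are homeomorphic \cite{Sab}. His proof rests on a description of the cohomology ring for these two values of $n$, and it leaves open whether the statement holds for all $n\geq 4$. Much has since been learned about the homology of graph braid groups \cite{KP,ADK} and about their large-scale geometry \cite{Gen,Oh,AO}. To our knowledge, however, the isomorphism problem has remained open for every $n\geq 6$, even for trees.

\medskip
In this note, we solve it for all graphs. Graphs are finite and connected, with at least one edge; loops and multiple edges are allowed.

\begin{thm*}
Let $\G$ be a graph with at least two essential vertices, let $\G'$ be any graph, and let $n,n'\geq 6$. If $B_n(\G)\cong B_{n'}(\G')$, then $n=n'$ and $\G$ is homeomorphic to $\G'$.
\end{thm*}

The graphs excluded by the Theorem have free braid groups of known rank (see~\eqref{rank}), so the classification on six or more strands is complete. Combining it with \cite{Sab}, we obtain:

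\begin{cor*}
Let $T$ and $T'$ be trees and let $n\geq 4$. Then $B_n(T)\cong B_n(T')$ if and only if $T$ and $T'$ are homeomorphic.
\end{cor*}

Our strategy comes from Fioravanti's work on contact graphs \cite{Fio}. There, Helly's lemma identifies the vertices of a ${\rm CAT(0)}$ cube complex with the maximal cliques of a graph recording which hyperplane carriers meet. Symmetries of that graph must then permute the vertices of the complex.

We apply this idea to the \emph{sides} of $\G$. These are the parts $U,U^*$ of the partitions of the set of essential vertices into two nonempty connected sets. We show that $B_n(\G)$ knows which sides intersect, and we recover the essential vertices as maximal cliques in the resulting graph. For a tree, sides are halfspaces and this is Helly's lemma again. Cycles in $\G$ create further cliques. The only ones that cannot be discarded on combinatorial grounds come from triangles, as in Whitney's theorem on line graphs \cite{Whi}, and we detect these by means of a quotient group. Unlike in \cite{Fio}, intersections of cliques do not suffice to find the edges, so we count conjugacy classes of subgroups instead.

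\medskip
It remains to say how sides appear in $G=B_n(\G)$. Letting $k$ particles move on a side $U$, and $n-k$ particles on $U^*$, gives a subgroup $P(U,k)=A(U,k)\x A(U^*,n-k)$. Call a subgroup of $G$ a \emph{product} if it is finitely generated and splits as a direct product of two nontrivial groups. Call $A\leq G$ a \emph{factor} if $A\neq 1$ and $A\x B$ is a maximal product for some non-abelian $B\leq G$. The following will be proved in Proposition~\ref{factors}.

\begin{prop*}
Let $\G$ have at least two essential vertices and let $n\geq 6$.
\begin{enumerate}
\item Every factor of $B_n(\G)$ is conjugate to $A(U,k)$ for a unique pair $(U,k)$. All pairs with $2\leq k\leq n-3$ occur.
\item A factor $A(U,k)$ is conjugate into a factor $A(U',k')$ if and only if $U\cu U'$ and $k\leq k'$.
\end{enumerate}
\end{prop*}

Maximal products were used as invariants of graph $2$--braid groups in \cite{Oh,AO}, and sides play a part similar to that of the dividing sets of Brendle and Margalit \cite{BM}. The main difficulty in passing from the Proposition to the Theorem is that an isomorphism might confuse adding a vertex to $U$ with adding a particle. We rule this out in Lemma~\ref{vertical}.

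Our argument needs three particles on each side of a partition, and so it does not answer the following.

\begin{quest*}
Does the Theorem hold for arbitrary graphs when $n=n'\in\{4,5\}$?
\end{quest*}

\section{Preliminaries and examples.}\label{prelims}

We use standard facts about ${\rm CAT(0)}$ cube complexes \cite{Sag} and groups acting on trees \cite{Ser}. One of them is Helly's lemma: finitely many pairwise-intersecting convex subcomplexes have a common vertex.

\medskip
Let $\G$ be a graph whose set $V$ of essential vertices is nonempty. We ignore the other vertices, and call \emph{edges} the components of $\G-V$. An edge is a loop, or a leaf, or it joins two distinct vertices. Thus $\G$ is determined by the numbers $\ell_v$ of loops and $\lambda_v$ of leaves at each $v\in V$, and the numbers $m_{uv}$ of edges joining $u\neq v$.

For $U\cu V$, set $U^*=V-U$. The \emph{cut edges} of $U$ are those joining $U$ to $U^*$, and $c(U)$ is their number. The graph $\G_U$ consists of $U$ and all edges incident to it, with each cut edge turned into a leaf. We say that $U$ is \emph{connected} if $\G_U$ is, and we speak of components of $U$ accordingly. A \emph{side} is a set $U$ such that $U$ and $U^*$ are nonempty and connected. We write $\Sd$ for the poset of sides, ordered by inclusion.

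\begin{lem}\label{sides}
\begin{enumerate}
\item[]
\item If $W\cu V$ is nonempty and connected, each component of $W^*$ is a side.
\item Any two distinct vertices are separated by a side.
\item Every side contains a side that is a singleton.
\item For $U\in\Sd$, each connected component of the poset $\Sd$ contains $U$ or $U^*$.
\end{enumerate}
\end{lem}
\begin{proof}
Part~(1) holds because each component of $W^*$ is joined to $W$ by an edge. For part~(2), remove a suitable edge from a spanning tree on $V$. For part~(3), given a side $U$, contract $U^*$ to a point and choose a spanning tree of the result. Any degree--$1$ vertex of this tree lying in $U$ is a side.

For part~(4), choose singleton sides $\{u\}\cu U$ and $\{w\}\cu U^*$. If $\{t\}$ is a side with $t\neq w$, then $\{t\}\cu\{w\}^*\supseteq\{u\}$. Now apply part~(3).
\end{proof}

We next recall \'Swi\k{a}tkowski's cube complex $K_k(U)$, for $U\cu V$. Its vertices, called \emph{states}, are the ways of placing $k$ indistinguishable particles on the edges of $\G_U$ and the points of $U$, with at most one particle at each point of $U$. If $v\in U$ is occupied and $h$ is a half-edge at $v$, we can push the particle at $v$ along $h$ onto an edge. This gives a $1$--cell, called a \emph{move} with \emph{label} $v$. Any set of such pushes at distinct occupied vertices spans a cube.

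By \cite{Swi}, the complex $K_k(U)$ is non-positively curved and homotopy equivalent to the space of $k$--element subsets of $\G_U$. For $U$ connected, it is connected, and we write $B_k(U)$ for its fundamental group. This group permutes the particles by the full symmetric group $S_k$. If $k\geq 2$ and $v\in U$, it contains a \emph{$Y$--exchange} at $v$: a loop of moves labelled $v$ that swaps two particles.

Two moves at a state span a square exactly when their labels differ and they do not compete for the only particle on some edge. It follows that addition of states is a local isometry
\[ K_k(U)\x K_{n-k}(U^*)\longrightarrow K_n(V). \]
If $U$ is a side, the image of the fundamental group is the subgroup $P(U,k)=A(U,k)\x A(U^*,n-k)$ of the introduction. It is well defined up to conjugacy, and $A(U,k)\cong B_k(U)$.

\medskip
Set $G=B_n(V)=B_n(\G)$ and let $X$ be the universal cover of $K_n(V)$. Opposite moves in a square use the same half-edge in the same direction. Hence hyperplanes of $X$ have labels, and $G$ acts without inversions. The hyperplanes with label $v$ are pairwise disjoint, so they are the edges of a $G$--tree $T_v$. We write $\pi_v\colon X^{(0)}\to T_v$ for the projection.

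Suppose that $v$ has degree $\nu$ and that $\G-v$ has $\mu$ components. Vertices of $T_v/G$ correspond to distributions of $n$ particles among these components and $v$. There are $\binom{\mu+n-1}{n}+\binom{\mu+n-2}{n-1}$ of them, and there are $\nu\binom{\mu+n-2}{n-1}$ edges. The vertex stabilisers have the form $\prod_CB_{p_C}(C)$, where $C$ runs over the components of $V-\{v\}$. The quotient of $G$ by the subgroup that they generate is free of rank
\begin{equation}\label{rank}
F_{\mu,\nu}(n)=1+(\nu-1)\binom{\mu+n-2}{n-1}-\binom{\mu+n-1}{n}.
\end{equation}
In particular, $B_k(\{v\})$ is free of rank $f_v(k):=F_{\nu-\ell_v,\nu}(k)$.

\begin{lem}\label{numbers}
Let $\mu\geq 2$ and $\nu\geq\max\{\mu,3\}$, and write $F=F_{\mu,\nu}$.
\begin{enumerate}
\item We have $F(3)\geq 2$, and the pair $(F(2),F(3))$ determines $(\mu,\nu)$.
\item For $k\geq 1$, the difference $F(k+1)-F(k)$ is constant if $\mu=2$, and strictly increasing if $\mu\geq 3$.
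\item If $1\leq\nu-\mu<\mu$, there is no $d\geq 3$ with $F(1)=F_{d,d}(2)$ and $F(2)=F_{d,d}(3)$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $x_k=F(k)-1$. Then
\[ x_2=\tfrac12\mu(2\nu-\mu-3)\geq 0, \qquad x_3=\tfrac12(\mu+1)x_2+\tfrac1{12}(\mu^3-\mu). \]
For fixed $x_2$, the last expression is positive and strictly increasing in $\mu$. This gives part~(1).

If $\mu=2$, then $F(k)=(\nu-2)k$. If $\mu\geq 3$, then
\[ F(k)-2F(k-1)+F(k-2)=\Big(\nu-1-\frac{\mu+k-3}{k}\Big)\binom{\mu+k-4}{k-1}>0 \]
for $k\geq 3$. This gives part~(2).

In part~(3), set $\ell=\nu-\mu$. The two equations read
\[ \ell=\tfrac12(d-1)(d-2), \qquad 3\mu(\mu+2\ell-3)=d(d+1)(2d-5). \]
For $d=3$, they give $\mu(\mu-1)=4$, which is impossible. For $d\geq 4$, we have $\mu\geq\ell+1\geq d$ and $3(\mu+2\ell-3)\geq 3(3\ell-2)>(d+1)(2d-5)$.
\end{proof}

\begin{lem}\label{gluing}
Let $U=U_1\sqcup U_2$, where all three sets are nonempty and connected.
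\begin{enumerate}
\item If a single edge joins $U_1$ to $U_2$, then $H_1(B_k(U))\cong H_1(B_k(U_1))\oplus H_1(B_k(U_2))$.
\item The quotient of $B_3(U)$ by the normal closure of $B_3(U_1)$ and $B_3(U_2)$ is abelian.
\end{enumerate}
\end{lem}
\begin{proof}
Mark the midpoints of the edges joining $U_1$ to $U_2$. Stratify the configuration space by the set of occupied midpoints and the number of remaining particles on each side. The strata are connected, and the open ones have fundamental groups $B_j(U_1)\x B_{k-j}(U_2)$. Each $B_j(U_i)$ is conjugate into $B_k(U_i)$, since the other particles can first be gathered on one joining edge.

In part~(1), van Kampen's theorem expresses $B_k(U)$ as a graph of groups over a segment, with these vertex groups and with edge groups $B_j(U_1)\x B_{k-1-j}(U_2)$. Abelianising gives the claim.

In part~(2), the groups of the open strata die in the quotient. What is left is generated by elements $t_{e,j}$, with $0\leq j\leq 2$, in which a particle crosses the edge $e$ towards $U_1$ while $j$ particles are already there. We may normalise $t_{e_0,j}=1$ for one edge $e_0$. Crossing distinct edges $e,f$ in either order gives $t_{e,j}t_{f,j+1}=t_{f,j}t_{e,j+1}$. Taking $f=e_0$ shows that $t_{e,j}$ is independent of $j$, and then the same relations show that the generators commute.
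\end{proof}

\begin{rmk}\label{examples}
Both hypotheses of the Theorem are needed in some form. Tree braid groups on at most three strands are free \cite{FS}, and by Lemma~\ref{gluing} their rank depends only on the degrees of the essential vertices. Also, $F_{3,3}(6)=F_{2,3}(15)=15$. So the $6$--strand braid group of a tripod is isomorphic to the $15$--strand braid group of a circle with one leaf attached.
\end{rmk}

\begin{rmk}\label{poset is not enough}
The poset $\Sd$ with its involution $U\mapsto U^*$ determines neither the vertices nor the edges of $\G$. After attaching leaves so that all vertices become essential, a triangle and a tripod have isomorphic posets of sides. So do a square and a square with one diagonal.
\end{rmk}

\section{Proof of the Proposition.}

We keep the notation of Section~\ref{prelims}. Until Corollary~\ref{indecomposable}, the integer $n\geq 1$ is arbitrary.

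The \emph{support} $\supp A$ of a subgroup $A\leq G$ is the set of $v\in V$ such that some element of $A$ is hyperbolic in $T_v$. Suppose that $A$ is finitely generated. Let $M_v(A)\cu T_v$ be the minimal $A$--invariant subtree if $v\in\supp A$, and the (nonempty) subtree of $A$--fixed points otherwise. In the first case, $M_v(A)$ is the union of the axes of the hyperbolic elements of $A$.

Let $Z(A)$ be the convex subcomplex spanned by $\bigcap_v\pi_v^{-1}(M_v(A))$. A \emph{slice} of $Z(A)$ is a nonempty subcomplex obtained by prescribing $\pi_v$ for all $v\notin\supp A$. Slices are convex and $A$--invariant. They are a version of the essential core of \cite{CS}.

We will twice use the following observation:
\begin{itemize}
\item[$(\ast)$] if $g\in G$ fixes a hyperplane $\mf{u}$, and a hyperplane $\mf{w}$ lies on the axis of $g$ in some $T_v$, then $\mf{u}$ and $\mf{w}$ are transverse.
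\end{itemize}
Indeed, each $\langle g\rangle$--orbit of vertices stays in one halfspace of $\mf{u}$ and meets both halfspaces of $\mf{w}$.

\begin{lem}\label{cores}
Let $A\leq G$ be finitely generated.
\begin{enumerate}
\item Every nonempty $A$--invariant convex subcomplex $Y$ meets $Z(A)$, and it contains every slice that it meets. If $A\neq 1$, then $\supp A\neq\emptyset$.
\item There is a splitting $Z(A)=Z_1\x Z_2$ whose fibres $Z_1\x\{\ast\}$ are the slices.
\end{enumerate}
\end{lem}
\begin{proof}
The subtree $\pi_v(Y)$ is $A$--invariant. It contains $M_v(A)$ if $v\in\supp A$, and it meets $M_v(A)$ otherwise. This applies in particular when $Y$ is spanned by $\pi_w^{-1}(M_w(A))$. So $Y$ and the sets $\pi_v^{-1}(M_v(A))$ intersect pairwise, and $Y\cap Z(A)\neq\emptyset$ by Helly's lemma.

By convexity, a vertex $x$ lies in $Y$ as soon as $\pi_v(x)\in\pi_v(Y)$ for all $v$. This proves the claim about slices. If $\supp A=\emptyset$, a slice is a vertex fixed by $A$, so $A=1$.

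By $(\ast)$, the hyperplanes of $Z(A)$ with labels in $\supp A$ are transverse to the others. This gives part~(2).
\end{proof}

\begin{lem}\label{splitting states}
Let $Y=Y_1\x Y_2$ be a convex subcomplex of $X$, where $Y_1$ has labels in $W\cu V$ and $Y_2$ has labels in $W^*$. There are a unique integer $k$ and unique cubical maps
\[ \s_1\colon Y_1\to K_k(W), \qquad \s_2\colon Y_2\to K_{n-k}(W^*) \]
such that the state of $(y_1,y_2)$ is $\s_1(y_1)+\s_2(y_2)$, and each cut edge of $W$ is empty in some state $\s_1(y_1)$. These maps are invariant under the stabiliser of $Y$.
\end{lem}
\begin{proof}
Opposite moves in a square have the same effect on states. So the number of particles on a given edge or vertex of $\G$ has the form $w_1(y_1)+w_2(y_2)$. Away from the cut edges, this number depends on only one of the two variables, and we assign it to the corresponding map. On a cut edge, there is a unique way to normalise $\min w_1=0$, and then $w_2\geq 0$. Invariance follows from uniqueness.
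\end{proof}

\begin{lem}\label{commuting}
Let $A,B\leq G$ be nontrivial, finitely generated and commuting, and suppose that $P=AB$ is not cyclic. Then $P$ is conjugate into some $P(U,k)$ with both $A(U,k)$ and $A(U^*,n-k)$ nontrivial.
\end{lem}
\begin{proof}
We first find a nontrivial subgroup $N\leq P$ whose support $W$ is a proper subset of $\supp P$, with the following property. For $v\in\supp P$, each edge of $M_v(P)$ lies on the axis of an element of $N$ if $v\in W$, and it is fixed by $N$ otherwise.

If $A$ and $B$ have different supports, say $\supp A\not\cu\supp B$, take $N=B$. This works because the subtrees $M_v(B)$ are $P$--invariant. If the supports are equal, they coincide with $\supp P$. For each $v\in\supp P$, the tree $M_v(P)$ is then a line on which $P$ acts by translations. Take $N$ to be the kernel of one of these actions. It is nontrivial since $P$ is not cyclic.

By $(\ast)$, a slice of $Z(P)$ splits as in Lemma~\ref{splitting states}. Hence $P$ is conjugate into the fundamental group of a component of $K_k(W)\x K_{n-k}(W^*)$. This component is a product $\prod_iK_{k_i}(W_i)$, where the $W_i$ are the components of $W$ and of $W^*$. At least two of the $W_i$ meet $\supp P$.

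Contract each $W_i$ to a point, choose a spanning tree, and remove an edge separating two such points. We obtain a side $U$ that is a union of sets $W_i$, such that $\supp P$ meets both $U$ and $U^*$. The map $\prod_iK_{k_i}(W_i)\to K_n(V)$ factors through $K_j(U)\x K_{n-j}(U^*)$ for some $j$, which proves the lemma.
\end{proof}

The next fact also follows from Genevois' theorem that non-cyclic braid groups of connected graphs are acylindrically hyperbolic \cite{Gen}.

\begin{cor}\label{indecomposable}
Let $U$ be connected. If $B_k(U)$ is not cyclic, it has trivial centre and is not a nontrivial direct product. This is the case if $k\geq 3$, or if $k=2$ and $|U|\geq 2$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{commuting} to the graph $\G_U$. The group $B_k(U)$ is transitive on particles, while the subgroups in the conclusion of the lemma are not. This proves the first claim. For $k\geq 3$, the group $B_k(U)$ surjects onto the non-abelian group $S_k$. Finally, $Y$--exchanges at two distinct vertices have distinct supports, so they do not lie in a common cyclic group.
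\end{proof}

From now on, $|V|\geq 2$ and $n\geq 6$. Note that $\supp A(U,k)=U$ for $k\geq 2$, because of the $Y$--exchanges. The support of $A(U,1)\cong\pi_1(\G_U)$ is the set of vertices of the core of $\G_U$, that is, of the union of its immersed circles.

\begin{lem}\label{maximal}
Every maximal product is conjugate to some $P(U,k)$. Conversely, $P(U,k)$ is a maximal product if $2\leq k\leq n-2$, or if $k=1$ and $U$ is a single vertex carrying a loop.
\end{lem}
\begin{proof}
The first claim is immediate from Lemma~\ref{commuting}. For the second, suppose that $P=P(U,k)$ lies in a conjugate $P'$ of $P(U',k')$, where $1\leq k'\leq n-1$. By Lemma~\ref{commuting}, it is enough to show that $P=P'$.

Each of $P$ and $P'$ has exactly two orbits on the particles, so these orbits agree. After possibly swapping the two direct factors of $P'$, we may assume that the first factors have the same orbit. In particular $k=k'$. An element of $P'$ with support $\{v\}$ lies in the first factor if $v\in U'$, and in the second otherwise. Applying this to $Y$--exchanges in the second factor of $P$ gives $U'\cu U$. If $U$ is a singleton, then $U=U'$. If $k\geq 2$, the same conclusion follows using the first factor.

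Thus $P'=g^{-1}Pg$ for some $g\in G$, and $gPg^{-1}\leq P$. Since $\supp P=V$, we get $gZ(P)\cu Z(P)$. By Lemma~\ref{cores}, the complex $Z(P)$ lies in a lift of $K_k(U)\x K_{n-k}(U^*)$, so it has finitely many $P$--orbits of vertices. As $G$ acts freely, some positive power $g^i$ lies in $P$. Hence $P=g^iPg^{-i}\leq gPg^{-1}$, and $P=P'$.
\end{proof}

Let $A\neq 1$ be finitely generated, with support $W$, and apply Lemma~\ref{splitting states} to $Z(A)=Z_1\x Z_2$. Each slice then has a \emph{passive state} $z\in K_{n-j}(W^*)$, namely the value of $\s_2$ on it. On a cut edge of $W$, the state $z$ records the least number of particles seen along the slice. The slice maps into $K_j(W)+z$, so $A$ is carried by this subcomplex. Since $Z_2$ is connected, the number of passive particles in each component of $\G_{W^*}$ does not depend on the slice.

\begin{lem}\label{passive}
Suppose that $P(U,k)$ is a maximal product, and let $W$ be the support of $A=A(U,k)$. Then $W$ is connected, $B_k(W)=B_k(U)$, and $U^*$ is a component of $W^*$. Every passive state of $A$ consists of $n-k$ particles, all lying in $\G_{U^*}$.
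\end{lem}
\begin{proof}
If $k\geq 2$, then $W=U$. Let $k=1$. Then $W$ is the vertex set of the core of $\G_U$, so it is connected and $B_1(W)=B_1(U)$. Let $C$ be the component of $W^*$ containing $U^*$. It is a side, and $P(U,1)\leq P(C^*,1)$. By maximality these groups are equal, and comparing supports gives $C=U^*$.

The group $A$ preserves a lift of $K_k(U)+z'$, for a state $z'\in K_{n-k}(U^*)$. This lift contains a slice, whose passive state $z$ satisfies $z\geq z'$. If $z$ has $n-j$ particles, then $A$ permutes at most $j$ particles, and $j\geq 1$ because $A\neq 1$. Hence $j\geq k$, and $z=z'$.
\end{proof}

Let $\Fc$ be the set of pairs $(U,k)$ such that $P(U,k)$ is a maximal product and $B_{n-k}(U^*)$ is non-abelian. We call $k$ the \emph{weight}. We write $(U,k)\leq(U',k')$ if $U\cu U'$ and $k\leq k'$. In that case, let $m((U,k),(U',k'))$ be the number of $A(U',k')$--conjugacy classes of subgroups of $A(U',k')$ that are conjugate in $G$ to $A(U,k)$.

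We can now prove the Proposition, with some additional information.

\begin{prop}\label{factors}
\begin{enumerate}
\item[]
\item The factors of $G$ are the conjugates of the groups $A(U,k)$ with $(U,k)\in\Fc$.
\item The set $\Fc$ contains $(U,k)$ for all $U\in\Sd$ and $2\leq k\leq n-3$. It contains $(U,n-2)$ if $|U^*|\geq 2$ or $(U,n-1)\in\Fc$. For a side $\{v\}$, it contains $(\{v\},1)$ if and only if $\ell_v\geq 1$.
\item For pairs in $\Fc$, the group $A(U,k)$ is conjugate into $A(U',k')$ if and only if $(U,k)\leq(U',k')$.
\item For comparable pairs in $\Fc$, we have
\[ m((U,k),(U',k))=1, \qquad m((U,2),(U,3))=c(U). \]
\end{enumerate}
\end{prop}
\begin{proof}
Let $P=A_0\x B_0$ be a maximal product, decomposed as in Lemma~\ref{maximal}. Suppose that also $P=A\x B$, with $A\neq 1$ and $B$ non-abelian. By Corollary~\ref{indecomposable}, at most one of $A_0,B_0$ is cyclic.

If neither is, then each is the centraliser in $P$ of the other. Centralisers in $A\x B$ split along $A$ and $B$, so indecomposability gives $\{A,B\}=\{A_0,B_0\}$. If $A_0$ is cyclic, it is the centre of $P$, and $P/A_0\cong B_0$ is indecomposable. Hence $A$ is abelian. It is then a nontrivial direct factor of $A_0\cong\Z$, so $A=A_0$. This proves part~(1). Part~(2) follows from Lemma~\ref{maximal} and Corollary~\ref{indecomposable}, since $B_1(U^*)$ embeds in $B_2(U^*)$.

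\smallskip
If $(U,k)\leq(U',k')$, then parking $k'-k$ particles on a cut edge of $U$ shows that $A(U,k)$ is conjugate into $A(U',k')$. Conversely, let $A$ be a conjugate of $A(U,k)$ lying in $A'=A(U',k')$, and let $W=\supp A\cu U'$. The group $A'$ is the stabiliser of a lift $Y'$ of $K_{k'}(U')+z'$, for some $z'\in K_{n-k'}(U'^*)$. By Lemma~\ref{cores}, the complex $Y'$ contains a slice of $Z(A)$. Its passive state $z$ satisfies $z\geq z'$.

The connected set $U'^*$ lies in a component of $W^*$, and this component carries passive particles. By Lemma~\ref{passive}, it is $U^*$, and $n-k\geq n-k'$. This proves part~(3).

\smallskip
For part~(4), we first note that a factor $A$ cannot be conjugate to a proper subgroup of itself. Write the corresponding maximal product as $A\x B$, with $B$ centreless. If $g$ commutes with $B$, then $\langle A,g\rangle\x B$ is a product, so $g\in A$ by maximality. Thus $A$ is the centraliser of $B$. The group $G$ is linear \cite{CW,HW}, so $A$ is the intersection of $G$ with the linear span of $A$. The claim follows by comparing dimensions of spans.

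Now return to $A\leq A'$ as above. If $k=k'$, then $z=z'$. So $A$ is conjugate within $A'$ into the copy of $B_k(W)=B_k(U)$ carried by $K_k(W)+z'$. By the previous paragraph, it is conjugate onto this copy. Hence $m=1$.

Finally, let $U=U'$, $k=2$ and $k'=3$. Then $z-z'$ is a single particle. All states of $Y'$ agree with $z'$ outside $\G_U$, so this particle lies on a cut edge $e$ of $U$. All labels in $Y'$ belong to $U=W$, so $Y'$ contains only one slice, and $e$ depends only on the $A'$--conjugacy class of $A$. As before, $A$ is conjugate within $A'$ to the group carried by $K_2(U)+e+z'$. Every cut edge arises in this way, so $m=c(U)$.
\end{proof}

\section{Proof of the Theorem.}

Let $\theta\colon G=B_n(\G)\to G'=B_{n'}(\G')$ be an isomorphism, with $|V|\geq 2$ and $n,n'\geq 6$. We use primes for the objects associated with $\G'$. The group $G$ contains $\Z^2$, so it is not free. Thus $|V'|\geq 2$, and the situation is symmetric.

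By Proposition~\ref{factors}, the map $\theta$ induces an isomorphism of posets $\phi\colon\Fc\to\Fc'$ that preserves the numbers $m$. For $x\in\Fc$, it takes $A(x)$ to a conjugate of $A(\phi x)$, and $P(x)$ to a conjugate of $P(\phi x)$. Our first goal is to show that $\phi$ preserves weights.

We write $x\lessdot y$, and call this a \emph{cover}, if $x<y$ and nothing lies strictly in between. A cover $(U,k)\lessdot(U,k+1)$ is \emph{vertical of level $k$}. A cover between elements of equal weight is \emph{horizontal}. A \emph{diamond} consists of four covers $x\lessdot y_i\lessdot z$, for $i=1,2$, with $y_1\neq y_2$. For $U\in\Sd$, let $\gamma_U$ be the cover $(U,2)\lessdot(U,3)$.

\begin{lem}\label{covers}
\begin{enumerate}
\item[]
\item Every cover in $\Fc$ is vertical or horizontal.
\item In a diamond, opposite covers are either both horizontal or both vertical of the same level. At most one opposite pair is vertical.
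\item If $\phi(\gamma_U)$ is vertical of level $j$, the same holds for all sides in the component of $U$ in $\Sd$.
\end{enumerate}
\end{lem}
\begin{proof}
By part~(2) of Proposition~\ref{factors}, the weights occurring with a given side form an interval. Suppose that $(U,k)<(U',k')$, with $U\neq U'$ and $k<k'$. Then $(U',k'-1)$ lies strictly between them if $k'\geq 3$, and $(U,2)$ does if $k'=2$. This proves part~(1).

An element has at most one vertical cover above it and at most one below it. Part~(2) follows by comparing the sides and weights of the four elements. For part~(3), note that $\gamma_{U_0}$ and $\gamma_{U_1}$ are opposite in a diamond whenever $U_0\lessdot U_1$ in $\Sd$.
\end{proof}

\begin{lem}\label{vertical}
After possibly exchanging the roles of $\G$ and $\G'$, the cover $\phi(\gamma_U)$ is vertical for every $U\in\Sd$.
\end{lem}
\begin{proof}
Suppose first that one of the two graphs, say $\G$, has a side $U$ with $c(U)\geq 2$. By part~(4) of Proposition~\ref{factors}, we have $m\geq 2$ on $\gamma_U$ and $\gamma_{U^*}$, whereas $m=1$ on horizontal covers. So $\phi(\gamma_U)$ and $\phi(\gamma_{U^*})$ are vertical. We conclude by Lemmas~\ref{sides} and~\ref{covers}.

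\smallskip
Otherwise, both graphs are trees with loops attached. The sides lying between two nested sides are then totally ordered. So every diamond has a pair of vertical covers, and hence a well-defined level.

For $x=(U,k)\in\Fc$, set $\beta(x)=b_1(A(x))-b_1(P(x)/A(x))$, where $b_1$ is the first Betti number. This is preserved by $\phi$. By Lemma~\ref{gluing},
\[ \beta(U,k)=\sum_{v\in U}f_v(k)-\sum_{v\in U^*}f_v(n-k). \]
For a diamond $D$, set $\delta(D)=\beta(z)-\beta(y_1)-\beta(y_2)+\beta(x)$. If $D$ has level $k$ and involves the sides $U_0\subsetneq U_1$, then
\[ \delta(D)=\sum_{v\in U_1-U_0}\big(g_v(k)-g_v(n-k-1)\big), \qquad g_v(k):=f_v(k+1)-f_v(k). \]
The endpoint in $U_1-U_0$ of the cut edge of $U_0$ is joined to at least two other essential vertices. Being essential, it is incident to at least three edges. Part~(2) of Lemma~\ref{numbers} therefore shows that $\delta(D)$ has the sign of $2k+1-n$. The same holds in $\Fc'$, with $n'$ in place of $n$.

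Suppose that some $\phi(\gamma_U)$ is horizontal. Then $|V'|\geq 3$, so $\Fc'$ and $\Fc$ contain diamonds, and $|V|\geq 3$. Hence $U$ is one end of a cover $U_0\lessdot U_1$ in $\Sd$. For $2\leq k\leq n-4$, let $D_k$ be the diamond of level $k$ on these two sides. The horizontal covers of $D_2$ are sent to vertical covers, of some level $j$. Consecutive diamonds $D_k$ share a horizontal cover, so all $\phi(D_k)$ have level $j$. Since $\delta(D_2)<0$, we have $2j+1<n'$. In particular, $2\leq j+1\leq n'-3$.

We claim that $(U_1,n-2)\in\Fc$. Write $\phi(U_0,n-3)=(U',j)$, so that $\phi(U_1,n-3)=(U',j+1)$. The pair $(U_0,n-2)$ lies in $\Fc$ because $|U_0^*|\geq 2$. Its image is a different element covering $(U',j)$, so it has the form $(U'',j)$. Now $(U'',j+1)\in\Fc'$ lies above both $(U'',j)$ and $(U',j+1)$. Hence $(U_0,n-2)$ and $(U_1,n-3)$ have a common upper bound in $\Fc$. The claim follows from part~(2) of Proposition~\ref{factors}.

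Thus there is also a diamond $D_{n-3}$, and its image again has level $j$. This gives $\delta(D_{n-3})<0$. But $2(n-3)+1-n>0$, a contradiction.
\end{proof}

\begin{lem}\label{weights}
We have $n=n'$. There is an isomorphism of posets $\psi\colon\Sd\to\Sd'$ with $\psi(U^*)=\psi(U)^*$ and $\phi(U,k)=(\psi(U),k)$ for all $(U,k)\in\Fc$ with $k\geq 2$.
\end{lem}
\begin{proof}
The statement is symmetric, so we may assume the conclusion of Lemma~\ref{vertical}. We first show that each $\phi(\gamma_U)$ has level $2$. By Lemmas~\ref{sides} and~\ref{covers}, it suffices to consider $U=\{v\}$.

Let $\phi(\gamma_U)$ be $(U',j)\lessdot(U',j+1)$. The elements $\leq(U,3)$ form a chain of size $2+\epsilon_v$, where $\epsilon_v=\min\{\ell_v,1\}$. The same is then true of the elements $\leq(U',j+1)$, so $j\leq 3$. If there were a side $U''\subsetneq U'$, this chain would contain the incomparable elements $(U'',j+1)$ and $(U',j)$. Hence $U'=\{v'\}$ is a singleton, and $2+\epsilon_v=j+\epsilon_{v'}$.

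If $j\neq 2$, then exactly one of $v,v'$ carries a loop. Call it $a$, and call the other one $b$. Comparing the two lowest elements of the two chains gives $f_a(1)=f_b(2)$ and $f_a(2)=f_b(3)$. This contradicts part~(3) of Lemma~\ref{numbers}.

We have obtained a map $\psi\colon\Sd\to\Sd'$ with $\phi(\gamma_U)=\gamma_{\psi(U)}$. Components of $\Fc$ correspond to components of $\Sd$, and $\phi$ is an isomorphism, so $\psi(\Sd)$ meets every component of $\Sd'$. By Lemma~\ref{covers}, the map $\phi^{-1}$ also sends every $\gamma_{U'}$ to a vertical cover of level $2$. Hence $\psi$ is an isomorphism of posets.

Suppose by induction that $\phi$ and $\phi^{-1}$ are given by $\psi$ and $\psi^{-1}$ on elements of weight $k\geq 2$. Then $\phi(U,k+1)$ covers $(\psi(U),k)$ and does not have weight $k$. So it equals $(\psi(U),k+1)$, and similarly for $\phi^{-1}$.

Finally, the two factors of $P(U,3)$ correspond to $(U,3)$ and $(U^*,n-3)$. Applying $\theta$, we get $(\psi(U^*),n-3)=(\psi(U)^*,n'-3)$.
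\end{proof}

We now recover the vertices. Consider the graph with vertex set $\Sd$ in which two sides are adjacent when they intersect. As $U_1\cap U_2=\emptyset$ is equivalent to $U_1\cu U_2^*$, the map $\psi$ is an isomorphism between these graphs.

A maximal clique contains exactly one of $U$ and $U^*$, for each $U\in\Sd$. Indeed, if it contained neither, it would contain a subset of $U^*$ and a subset of $U$. For $v\in V$, the sides containing $v$ form a maximal clique $\mf{c}_v$. By Lemma~\ref{sides}, distinct vertices give distinct cliques.

Given a maximal clique $\mf{c}$, let $C_1,\dots,C_r$ be the maximal elements of $\Sd-\mf{c}$. We say that $\mf{c}$ is \emph{star-like} if they are pairwise disjoint. In this case, and for $k\in\{2,3\}$, let $Q_k(\mf{c})$ be the quotient of $A(C_1^*,k)$ by the subgroup generated by all $G$--conjugates of $A(C_2,k),\dots,A(C_r,k)$ that it contains. This group depends on the choice of $C_1$.

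\begin{lem}\label{cliques}
\begin{enumerate}
\item[]
\item Each clique $\mf{c}_v$ is star-like, and its sets $C_i$ are the components of $V-\{v\}$. The group $Q_k(\mf{c}_v)$ is free of rank $F_{\mu,\nu}(k)$, where
\[ \mu=c(C_1)+r-1+\lambda_v+\ell_v, \qquad \nu=\sum_ic(C_i)+\lambda_v+2\ell_v. \]
In particular, $Q_3(\mf{c}_v)$ is non-abelian.
\item For every other star-like maximal clique $\mf{c}$, the group $Q_3(\mf{c})$ is abelian.
\end{enumerate}
\end{lem}
\begin{proof}
The components of $V-\{v\}$ are sides, and every side avoiding $v$ lies in one of them. This gives the first claim. Set $U=C_1^*$. Then $v$ has degree $\nu$ in $\G_U$, and $\G_U-v$ has $\mu$ components. Consider the action of $A(U,k)\cong B_k(U)$ on the tree associated with $v$ and $\G_U$, which is a subtree of $T_v$.

For $i\geq 2$, conjugates of $A(C_i,k)$ have support $C_i$, so they are elliptic in this tree. Conversely, vertex stabilisers have the form $\prod_{i\geq 2}B_{p_i}(C_i)$. Each $B_{p_i}(C_i)$ is conjugate in $B_k(U)$ into $B_k(C_i)$, because $U-C_i$ is connected and the other particles can be gathered on a cut edge of $C_i$. So $Q_k(\mf{c}_v)$ is the quotient by the vertex stabilisers. Part~(1) now follows from~\eqref{rank} and Lemma~\ref{numbers}.

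Let $\mf{c}$ be as in part~(2). If a vertex $v$ lay in no $C_i$, all sides containing $v$ would belong to $\mf{c}$, and we would have $\mf{c}=\mf{c}_v$. So the $C_i$ partition $V$. As $\mf{c}$ contains $C_1^*$, we have $r\geq 3$.

Let $H$ be the simple graph with vertices $C_i$, two of them being adjacent when they are joined by an edge of $\G$. It has no cut vertex, since each $C_i^*$ is connected. Thus it has two adjacent vertices whose removal leaves it connected. (Remove any vertex. It has a neighbour that is not a cut vertex of the remaining graph, as one sees by considering an end block.) The union of the corresponding two sets is a side $U$. One of $U,U^*$ lies outside $\mf{c}$, and so is contained in a single $C_i$. This forces $r=3$. Then $C_1^*=C_2\sqcup C_3$, and part~(2) of Lemma~\ref{gluing} applies.
\end{proof}

\begin{proof}[Proof of the Theorem]
We already know that $n=n'$. The map $\psi$ preserves star-like maximal cliques, and $\theta$ induces isomorphisms $Q_k(\mf{c})\cong Q_k(\psi\mf{c})$ for corresponding choices of $C_1$. By Lemma~\ref{cliques}, there is a bijection $\alpha\colon V\to V'$ with $\psi(\mf{c}_v)=\mf{c}_{\alpha(v)}$. In other words, $\psi(U)=\alpha(U)$ for every side $U$.

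Identify $V$ with $V'$ via $\alpha$, so that the two graphs have the same sides. By part~(4) of Proposition~\ref{factors}, we have $c(U)=c'(U)$ for every side $U$.

Let $W\cu V$ be nonempty and connected in $\G$, and let $C_i$ be the components of $W^*$ in $\G$. These are sides, so
\[ c(W)=\sum_ic(C_i)=\sum_ic'(C_i)\geq c'(W). \]
By symmetry, $c(\{v\})=c'(\{v\})$ for all $v$. If $m_{uv}>0$, then $\{u,v\}$ is connected in $\G$, and therefore
\[ 2m_{uv}=c(\{u\})+c(\{v\})-c(\{u,v\})\leq c'(\{u\})+c'(\{v\})-c'(\{u,v\})=2m'_{uv}. \]
By symmetry again, $m_{uv}=m'_{uv}$ for all $u\neq v$.

Finally, fix $v\in V$. By part~(1) of Lemma~\ref{numbers}, the ranks of $Q_2(\mf{c}_v)$ and $Q_3(\mf{c}_v)$ determine the numbers $\mu$ and $\nu$ of Lemma~\ref{cliques}. So $\lambda_v+\ell_v$ and $\lambda_v+2\ell_v$ are the same in the two graphs. Hence $\lambda_v=\lambda'_v$ and $\ell_v=\ell'_v$, and $\alpha$ extends to a homeomorphism $\G\to\G'$.
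\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose that $B_n(T)\cong B_n(T')$. For $n\in\{4,5\}$, the trees are homeomorphic by \cite{Sab}. For $n\geq 6$, the Theorem applies unless each tree is an interval or a star.

The braid groups of an interval are trivial. For the star with $d\geq 3$ legs, the complex $K_n$ is a connected graph with nontrivial fundamental group. It is a subgraph of the corresponding graph for $d+1$ legs, and a $Y$--exchange using the new leg is a loop that cannot be homotoped into it. So the rank is strictly increasing in $d$, and $T$ and $T'$ are again homeomorphic.
\end{proof}

\begin{thebibliography}{ADK20}

\bibitem[Abr00]{Abr}
Aaron Abrams.
\newblock {\em Configuration spaces and braid groups of graphs}.
\newblock PhD thesis, University of California, Berkeley, 2000.

\bibitem[ADK20]{ADK}
Byung Hee An, Gabriel~C. Drummond-Cole, and Ben Knudsen.
\newblock Edge stabilization in the homology of graph braid groups.
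\newblock {\em Geom. Topol.}, 24(1):421--469, 2020.

\bibitem[AO26]{AO}
Byung Hee An and Sangrok Oh.
\newblock Cubical structures and the large-scale geometry of graph braid groups.
\newblock {\em arXiv:2602.15636}, 2026.

\bibitem[BM19]{BM}
Tara~E. Brendle and Dan Margalit.
\newblock Normal subgroups of mapping class groups and the metaconjecture of Ivanov.
\newblock {\em J. Amer. Math. Soc.}, 32(4):1009--1070, 2019.

\bibitem[CS11]{CS}
Pierre-Emmanuel Caprace and Michah Sageev.
\newblock Rank rigidity for CAT(0) cube complexes.
\newblock {\em Geom. Funct. Anal.}, 21(4):851--891, 2011.

\bibitem[CW04]{CW}
John Crisp and Bert Wiest.
\newblock Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups.
\newblock {\em Algebr. Geom. Topol.}, 4:439--472, 2004.

\bibitem[Dro87]{Dro}
Carl Droms.
\newblock Isomorphisms of graph groups.
\newblock {\em Proc. Amer. Math. Soc.}, 100(3):407--408, 1987.

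\bibitem[Fio20]{Fio}
Elia Fioravanti.
\newblock Automorphisms of contact graphs of CAT(0) cube complexes.
\newblock {\em arXiv preprint}, January 2020.

\bibitem[FS05]{FS}
Daniel Farley and Lucas Sabalka.
\newblock Discrete Morse theory and graph braid groups.
\newblock {\em Algebr. Geom. Topol.}, 5:1075--1109, 2005.

\bibitem[Gen21]{Gen}
Anthony Genevois.
\newblock Negative curvature in graph braid groups.
\newblock {\em Internat. J. Algebra Comput.}, 31(1):81--116, 2021.

\bibitem[Ghr01]{Ghr}
Robert Ghrist.
\newblock Configuration spaces and braid groups on graphs in robotics.
\newblock In {\em Knots, braids, and mapping class groups}, volume~24 of {\em AMS/IP Stud. Adv. Math.}, pages 29--40. Amer. Math. Soc., 2001.

\bibitem[HW99]{HW}
Tim Hsu and Daniel~T. Wise.
\newblock On linear and residual properties of graph products.
\newblock {\em Michigan Math. J.}, 46(2):251--259, 1999.

\bibitem[KP12]{KP}
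Ki~Hyoung Ko and Hyo~Won Park.
\newblock Characteristics of graph braid groups.
\newblock {\em Discrete Comput. Geom.}, 48(4):915--963, 2012.

\bibitem[Oh22]{Oh}
Sangrok Oh.
\newblock Quasi-isometry invariants of weakly special square complexes.
\newblock {\em Topology Appl.}, 307, 2022.

\bibitem[Sab09]{Sab}
Lucas Sabalka.
\newblock On rigidity and the isomorphism problem for tree braid groups.
\newblock {\em Groups Geom. Dyn.}, 3(3):469--523, 2009.

\bibitem[Sag14]{Sag}
Michah Sageev.
\newblock CAT(0) cube complexes and groups.
\newblock In {\em Geometric group theory}, volume~21 of {\em IAS/Park City Math. Ser.}, pages 7--54. Amer. Math. Soc., 2014.

\bibitem[Ser80]{Ser}
Jean-Pierre Serre.
\newblock {\em Trees}.
\newblock Springer-Verlag, 1980.

\bibitem[\'Swi01]{Swi}
Jacek \'Swi\k{a}tkowski.
\newblock Estimates for homological dimension of configuration spaces of graphs.
\newblock {\em Colloq. Math.}, 89(1):69--79, 2001.

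\bibitem[Whi32]{Whi}
Hassler Whitney.
\newblock Congruent graphs and the connectivity of graphs.
\newblock {\em Amer. J. Math.}, 54(1):150--168, 1932.

\end{thebibliography}

\end{document}
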